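\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\oO}{\overline\Omega}
\newcommand{\oM}{\overline M}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Convergence to translating solutions]{Convergence to Translating Solutions for Parabolic $p$-Laplacian Equations with Capillary-Type Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

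\begin{abstract}
We study singular and degenerate parabolic equations of $p$-Laplacian type with the boundary condition $|Du|^{q-1}u_\nu=-\phi(x)$, which contains the prescribed contact angle, Neumann and conormal problems. For every $p>1$, every smooth bounded domain and all continuous initial data, we show that the viscosity solutions produced by the standard regularization converge uniformly to translating solutions $w(x)+\lambda t$. This holds for every smooth $\phi$ if $0\le q\le p-1$ (with $|\phi|<1$ if $q=0$), and for every $\phi$ with zero as a regular value if $q>p-1$. For nonzero data and non-conormal conditions only the speed $\lambda$ had been identified, for $p\ge2$ and under strict convexity of the domain or a large forcing term. The problem has no variational structure, and the strong comparison principle can fail. Instead we prove that $u_t-\lambda$ decays uniformly with respect to the regularization parameter, by means of auxiliary functions adapted to the critical points of $u$ on the boundary.
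\end{abstract}
\maketitle

\section{Introduction}
This paper determines the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{par}
\left\{\begin{aligned}
&u_t=\Delta_{p,\mu}u+H(x,Du)&&\text{in }\Omega\times(0,\infty),\\
&|Du|^{q-1}u_\nu=-\phi(x)&&\text{on }\partial\Omega\times(0,\infty),\\
&u(\cdot,0)=u_0&&\text{in }\oO .
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a bounded connected open set with smooth boundary and inner unit normal $\nu$. The exponents satisfy $p>1$, $\mu>1$, $q\ge0$, and
\[
\Delta_{p,\mu}u=|Du|^{p-2}\Big(\Delta u+(\mu-2)\frac{u_iu_ju_{ij}}{|Du|^2}\Big).
\]
The case of main interest is $\mu=p$, the $p$-Laplacian. For $p=2$ one obtains the normalized $\mu$-Laplacian. The value $q=0$ stands for the contact angle condition $u_\nu=-\phi|Du|$, and $q=1$ gives the Neumann condition. When $\mu=p$, the value $q=p-1$ gives the conormal condition.

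We assume that $\phi\in C^\infty(\partial\Omega)$, with $|\phi|<1$ if $q=0$. For $\e\in(0,1]$ and $\xi\in\R^n$ put $v=\sqrt{\e^2+|\xi|^2}$. We assume that $H$ is the locally uniform limit, as $\e\to0$, of given functions $H_\e\in C^\infty(\oO\times\R^n)$ with
\begin{equation}\label{H}
|H_\e|+|D_xH_\e|\le L(1+v^{p-1}),\qquad |D_\xi H_\e|\le L(v^{\theta-1}+v^{p-2}),
\end{equation}
where $L>0$ and $0<\theta\le\min\{1,p-1\}$ are fixed. Examples are $H=f(x)$ and $H=f(x)+a(x)|\xi|^{p-1}$ with smooth $f$ and $a$. For $p\ge2$ a smooth drift term may be added.

For the mean curvature flow of graphs, Altschuler--Wu \cite{AW} proved that solutions of the contact angle problem over suitable convex planar domains approach translating solutions. Results of this kind in higher dimensions were obtained by Ma--Wang--Wei \cite{MWW}, Wang--Wei--Xu \cite{WWX} and Gao--Ma--Wang--Weng \cite{GMWW}. In these works a time-independent gradient bound makes the equation uniformly parabolic, and convergence then follows from the strong maximum principle. The same principle underlies the results of Barles--Souganidis \cite{BS01} in the periodic setting and of Da Lio \cite{DL} for Neumann problems.

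This argument is not available for degenerate equations. For level-set mean curvature flow, Jang--Kwon--Mitake--Tran \cite{JKMT} used a Lyapunov functional to obtain convergence under the homogeneous Neumann condition. For capillary-type conditions Jang \cite{J} found the asymptotic speed, and the profile in the radial case. For the $p$-Laplacian with a gradient term and Dirichlet data, see Barles--Lauren\c cot--Stinner \cite{BLS} and Attouchi--Barles \cite{AB}. Cagnetti--Gomes--Mitake--Tran \cite{CGMT} and Ley--Nguyen \cite{LN} proved convergence for periodic equations whose diffusion degenerates in $x$, under convexity-type assumptions on the Hamiltonian.

The closest work is that of Gao--Yan--Zhou \cite{GYZ}, who studied \eqref{par} for $\mu=p$. On strictly convex domains they constructed Lipschitz viscosity solutions and solved the eigenvalue problem
\begin{equation}\label{ell}
\Delta_{p,\mu}w+H(x,Dw)=\lambda\quad\text{in }\Omega,\qquad |Dw|^{q-1}w_\nu=-\phi\quad\text{on }\partial\Omega .
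\end{equation}
For $p\ge2$, and $q\in\{0,1\}$ or $\phi$ without zeros, they showed that $u/t\to\lambda$. Their contact angle has to be nearly vertical. They remove this restriction, and the convexity, only by adding a large forcing term. They obtain convergence of $u-\lambda t$ for each fixed regularized problem, but for \eqref{par} itself only when the source and the boundary datum vanish. We prove this convergence for general data, without convexity, forcing or near verticality, and also in the singular range $1<p<2$.

To state the results, let $a^{ij}(\xi)=v^{p-2}\big(\delta_{ij}+(\mu-2)\xi_i\xi_j/v^2\big)$ and consider the approximate problem
\begin{equation}\label{app}
\left\{\begin{aligned}
&u_t=a^{ij}(Du)u_{ij}+H_\e(x,Du)&&\text{in }\Omega\times(0,\infty),\\
&v^{q-1}u_\nu=-\phi(x)&&\text{on }\partial\Omega\times(0,\infty),
\end{aligned}\right.
\end{equation}
where $v$ is evaluated at $\xi=Du$. Let $\cD_\e(K)$ be the set of $g\in C^\infty(\oO)$ that satisfy the boundary condition in \eqref{app} and
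\[
|Dg|\le K,\qquad |a^{ij}(Dg)g_{ij}+H_\e(x,Dg)|\le K .
\]
The union of these sets over $K$ is dense in $C(\oO)$ (Lemma \ref{dense}), and the solution operator of \eqref{app} is nonexpansive in the uniform norm. It therefore extends to $C(\oO)$. We write $u^\e$ for the solution with initial value $u_0\in C(\oO)$. A \emph{limit solution} of \eqref{par} is a locally uniform limit in $\oO\times[0,\infty)$ of $u^{\e_j}$ along a sequence $\e_j\to0$.

The first result needs no further hypothesis.

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(i)] For $u_0\in\cD_\e(K)$, problem \eqref{app} has a unique global classical solution. There are a number $\lambda_\e$, independent of $u_0$, and a constant $C$, independent of $\e$, such that
\[
|u_t|+|Du|+|u-u_0-\lambda_\e t|\le C\quad\text{in }\oO\times[0,\infty).
\]
\item[(ii)] For $u_0\in C(\oO)$, every sequence $\e_j\to0$ has a subsequence which defines a limit solution $u$. Every limit solution is a viscosity solution of \eqref{par}. Along its defining sequence $\lambda=\lim\lambda_{\e_j}$ exists, $u-\lambda t$ is bounded, and \eqref{ell} has a Lipschitz viscosity solution for this $\lambda$.
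\end{itemize}
\end{theorem}

Let $Z\subset\partial\Omega$ be the set of points where both $\phi$ and its tangential gradient vanish. Our main result holds under the condition
\begin{equation}\label{Z}
q\le p-1\qquad\text{or}\qquad Z=\emptyset .
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{Z}. Let $u_0\in C(\oO)$, and let $u$ be a limit solution of \eqref{par} with speed $\lambda$. Then there is a viscosity solution $w\in C^{0,1}(\oO)\cap C^{1,\alpha}_{\rm loc}(\Omega)$ of \eqref{ell} such that
\[
\lim_{t\to\infty}\ \max_{\oO}|u(\cdot,t)-\lambda t-w|=0 .
\]
\end{theorem}

Condition \eqref{Z} always holds for the contact angle problem, and for the Neumann problem with $p\ge2$. For the remaining pairs $(p,q)$ it holds for an open dense set of $\phi$, by Sard's theorem. It also holds whenever the comparison principle of \cite[Section 2.3]{GYZ} applies, that is, for $\mu=p\ge2$, $H=f(x)$, and $q\in\{0,1\}$ or $\phi$ without zeros. In those cases any Lipschitz viscosity solution coincides with the limit solution, because the latter is a uniform limit of Lipschitz viscosity solutions (Section \ref{sec6}). Theorem \ref{thm2} then describes the unique solution found in \cite{GYZ}, for smooth data.

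Theorem \ref{thm2} is deduced from the following estimate.

\begin{theorem}\label{thm3}
Assume \eqref{Z}. For every $K$ there is a nonincreasing function $\omega$ with $\omega(t)\to0$ as $t\to\infty$ and the following property. For all $\e\in(0,1]$ and $u_0\in\cD_\e(K)$, the solution of \eqref{app} satisfies
\[
|u_t(x,t)-\lambda_\e|\le\omega(t)\quad\text{in }\oO\times[0,\infty).
\]
\end{theorem}

We do not treat the case where $q>p-1$ and $Z\ne\emptyset$. Nor do we claim that the limit solution is independent of the sequence $\e_j$ when no comparison principle is known.

Let us describe the difficulties and the method. Outside the conormal case there is no natural energy. One also cannot identify the limit through uniqueness for \eqref{ell}, since Remark \ref{example} gives two solutions whose difference is not constant. We show instead that $\max u_t$ must drop by a definite amount as long as it exceeds $\lambda_\e+m$, where $m>0$. First, $u_t$ cannot be close to its maximum where $|Du|$ is not small. Otherwise $Du$ would stay constant backwards in time, and $u-\lambda_\e t$ would have a large oscillation. Second, near critical points we compare $u_t$ with $u-\lambda_\e t$ itself. This function solves the linearized equation with right-hand side $u_t-\lambda_\e$, up to an error of size $v^{p-2}|D^2u|$. The error has to be absorbed by a convex function of $Du$ that is compatible with the boundary condition.

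For $q<p-1$, the function used for gradient bounds in \cite{WWX,GYZ} turns out to do this. For $q\ge p-1$ the boundary operator is too singular at the zeros of $\phi$. There we control the tangential second derivatives and the normal second derivative by two different functions (Lemma \ref{corrector}). The resulting boundary terms are absorbed by differentiating $u$ in the direction $D\phi$.

The aim of proving asymptotic monotonicity in time goes back to Barles--Souganidis \cite{BS00}. Decay of $u_t$ for a regularized equation is the central step in \cite{CGMT}. The division into a nondegenerate region, treated by the strong maximum principle, and a degenerate one is due to \cite{LN}, where the degenerate set is fixed in advance. Here that set depends on the solution and meets the boundary.

Section 2 contains definitions and basic calculations, and Section 3 the Lipschitz estimates. In Section 4 we estimate $u_t$ away from critical points. Section 5 treats the critical points and proves Theorem \ref{thm3}. In Section 6 we let $\e\to0$.

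\section{Preliminaries}
Constants $c,C>0$ may change from line to line. They depend on $n,p,\mu,q,\Omega,\phi,L,\theta$ and on any indicated parameters, but never on $\e$.

\subsection{Viscosity solutions and stability}
Let $\cB_\e(x,\xi)=v^{q-1}\xi\cdot\nu+\phi$ if $q>0$, and $\cB_\e(x,\xi)=\xi\cdot\nu+\phi v$ if $q=0$. This function is strictly increasing in the normal component of $\xi$. As $\e\to0$ it converges locally uniformly to a continuous function $\cB$.

Fix $k>\max\{2,p/(p-1)\}$. In the spirit of Ohnuma--Sato \cite{OS}, a $C^2$ function $\varphi$ is \emph{admissible} at $(x_0,t_0)$ if $D\varphi(x_0,t_0)\neq0$, or if $\varphi=\psi(t)+N|x-x_0|^k$ with $N\in\R$. In the second case we set $\Delta_{p,\mu}\varphi(x_0,t_0)=0$. If $p>2$ or $p=\mu=2$, the operator is continuous and we admit all $C^2$ functions.

\begin{definition}
A continuous function $u$ is a viscosity subsolution if the following holds whenever $u-\varphi$ has a local maximum at $(x_0,t_0)\in\oO\times(0,\infty)$ and $\varphi$ is admissible there. Either $\varphi_t\le\Delta_{p,\mu}\varphi+H(x_0,D\varphi)$ at this point, or $x_0\in\partial\Omega$ and $\cB(x_0,D\varphi)\ge0$. Supersolutions are defined symmetrically, and a solution is both. We say that $w$ solves \eqref{ell} if $w+\lambda t$ is a solution.
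\end{definition}

\begin{lemma}\label{stab}
A locally uniform limit of classical solutions $u_j$ of \eqref{app} with $\e_j\to0$ is a viscosity solution.
\end{lemma}
\begin{proof}
After adding $(t-t_0)^2+|x-x_0|^k$ to $\varphi$, the maximum is strict. Then $u_j-\varphi$ has local maxima at points $(x_j,t_j)\to(x_0,t_0)$. If $x_j\in\partial\Omega$, monotonicity gives $\cB_{\e_j}(x_j,D\varphi)\ge0$. Otherwise $\varphi_t\le a^{il}(D\varphi)\varphi_{il}+H_{\e_j}(x_j,D\varphi)$. Both inequalities pass to the limit. Indeed, for test functions of the second kind, $v^{p-2}|D^2\varphi|$ is at most $C|x-x_0|^{k-2}$ if $p\ge2$, and at most $C|x-x_0|^{(k-1)(p-1)-1}$ if $p<2$.
\end{proof}

\subsection{The approximate problem}
For fixed $\e$ and bounded gradient, \eqref{app} is a smooth uniformly parabolic problem with a uniformly oblique boundary condition. We use the following classical facts \cite{L}. For $u_0\in\cD_\e(K)$ there is a unique solution on a maximal time interval. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$, it is smooth up to $\partial\Omega$ for $t>0$, and it continues as long as $Du$ is bounded. For two solutions, $\max_{\oO}(u-\tilde u)$ is nonincreasing in time. Adding a constant to a solution gives a solution.

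\begin{lemma}\label{holder}
There is $\alpha\in(0,1)$ such that, if $u$ solves \eqref{app} with $|u_t|+|Du|\le K$ and $x,y\in\Omega'\Subset\Omega$, then
\[
|Du(x,t)-Du(y,t')|\le C(K,\Omega')\big(|x-y|^\alpha+|t-t'|^{\alpha/(1+\alpha)}\big).
\]
\end{lemma}
\begin{proof}
By Attouchi--Ruosteenoja \cite[Theorem 1.1]{AR}, viscosity solutions of $\Delta_{p,\mu}U=f$ with $f$ continuous and bounded satisfy an interior $C^{1,\alpha}$ estimate in terms of $\|U\|_\infty$ and $\|f\|_\infty$, for all $p,\mu>1$. Fix $t$ and $x_1\in\Omega$. The function $U=u(x,t)-u(x_1,t)+\e x_{n+1}$ has $|DU|=v>0$ and solves $\Delta_{p,\mu}U=u_t-H_\e$ in $\Omega\times(-1,1)$. This gives the estimate in $x$. The estimate in $t$ follows by interpolation with $|u_t|\le K$.
\end{proof}

\subsection{Basic calculations}
Fix $d\in C^\infty(\oO)$, positive in $\Omega$ and with $|Dd|\le1$, which equals the distance to $\partial\Omega$ on a collar $\{d\le d_0\}$. Extend the normal by $\nu=Dd$, and put $Q=I-\nu\otimes\nu$. Extend $\phi$ smoothly to $\oO$ so that $D\phi\cdot\nu=0$ on $\partial\Omega$, keeping $|\phi|<1$ if $q=0$. We write
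\[
s=\xi\cdot\nu,\qquad h=v^{p-2}|D^2u|,\qquad h_T=v^{p-2}|QD^2u| .
\]
The eigenvalues of $(a^{ij})$ are comparable to $v^{p-2}$, and $|a^{ij}_\xi|\le Cv^{p-3}$. In coordinates in which $\nu$ is a multiple of $e_n$, the quantity $h_T$ controls every $v^{p-2}u_{ij}$ except $v^{p-2}u_{nn}$. Hence
\begin{equation}\label{hT}
h\le C\big(h_T+|a^{ij}u_{ij}|\big).
\end{equation}

The linearization of \eqref{app} is
\[
\cL z=z_t-a^{ij}z_{ij}-b\cdot Dz,\qquad b^l=a^{ij}_{\xi_l}u_{ij}+\partial_{\xi_l}H_\e .
\]
We have $\cL u_t=0$ and $\cL u_l=\partial_{x_l}H_\e$, and
\begin{equation}\label{Lu}
v|b|+|\cL u-u_t|\le C(h+v^\theta+v^{p-1}).
\end{equation}
Let $G(x,\xi)$ be smooth. The operators $\cL$ and $D$ will act on $G(x,Du)$, while subscripts denote partial derivatives. The chain rule gives
\begin{equation}\label{LG}
\cL G\le-a^{ij}G_{\xi_l\xi_m}u_{li}u_{mj}+C\big((1+v^{p-1})|G_\xi|+h|G_{x\xi}|+v^{p-2}|G_{xx}|\big)+|b||G_x| .
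\end{equation}
The first term on the right is at most $-c\Lambda v^{2-p}h^2$ if $G_{\xi\xi}\ge\Lambda I\ge0$. It is at most $-cv^{2-p}h_T^2$ if $G=|Q\xi|^2$.

On $\partial\Omega$ put $\beta=\nu+(q-1)s\,Du/v^2$. Then $|\beta|\le C$ and
\[
\beta\cdot\nu=1+(q-1)s^2/v^2\ge c .
\]
For $q=0$ the last inequality holds because $s^2/v^2=\phi^2$. Differentiating the boundary condition in time gives $\beta\cdot Du_t=0$. Differentiating it along a tangent vector $\tau$ gives
\[
\beta\cdot D^2u\,\tau=-v^{1-q}D\phi\cdot\tau-Du\cdot D_\tau\nu .
\]
Consequently, at a boundary point where $G_\xi\cdot\nu=0$,
\begin{equation}\label{bG}
\beta\cdot DG=\beta\cdot G_x-v^{1-q}G_\xi\cdot D\phi+O(v|G_\xi|).
\end{equation}
Finally, the boundary condition implies
\begin{equation}\label{cone}
|u_\nu|\le C_*(1+|QDu|)\quad\text{on }\partial\Omega .
\end{equation}
For $q=0$ this follows from $|\phi|<1$. For $q>0$, the inequality $|u_\nu|\ge1+|QDu|$ gives $v\le2|u_\nu|$, and hence $v^q\le2|\phi|$.

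\section{Lipschitz regularity}
Since $\cL u_t=0$ and $\beta\cdot Du_t=0$, the maximum principle shows that
\begin{equation}\label{ut}
\max_{\oO}u_t\ \text{ is nonincreasing and }\ \min_{\oO}u_t\ \text{ is nondecreasing in time.}
\end{equation}
We do not look for a gradient bound that is independent of the oscillation. Instead we bound each of these two quantities by the other.

\begin{lemma}\label{osc}
Let $u\in C^2(\oO)$ satisfy the boundary condition in \eqref{app} and $|a^{ij}u_{ij}+H_\e|\le K$. Then for every $\eta>0$,
\[
\osc_{\Omega}u\le\eta\max_{\oO}|Du|+C(\eta,K).
\]
\end{lemma}
\begin{proof}
Choose a ball $U\Subset\Omega$ of diameter at most $\eta$. By Fursikov--Imanuvilov \cite[Lemma 1.1]{FI}, there is $\psi\in C^2(\oO)$ with $\psi>0$ in $\Omega$, $\psi=0$ on $\partial\Omega$, and $D\psi\ne0$ on $\oO\setminus U$. We claim that for suitable $\Lambda$ and $N$ the maximum of $u+Ne^{\Lambda\psi}$ is attained in $U$.

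At a maximum point in $\Omega\setminus U$ we have $|Du|=N\Lambda e^{\Lambda\psi}|D\psi|$ and
\[
a^{ij}u_{ij}\le-N\Lambda e^{\Lambda\psi}\big(\Lambda a^{ij}\psi_i\psi_j+a^{ij}\psi_{ij}\big)\le-(c_\eta\Lambda-C_\eta)v^{p-2}|Du| .
\]
Fix $\Lambda$ so large that the right side is at most $-2Lv^{p-1}$ when $|Du|\ge1$. For large $N$ this contradicts $a^{ij}u_{ij}\ge-K-L-Lv^{p-1}$. At a boundary maximum, $QDu=0$ and $u_\nu\le-N\Lambda\psi_\nu$ with $\psi_\nu>0$. For large $N$ this contradicts \eqref{cone}.

Thus $\max_{\oO}u\le\sup_Uu+C(\eta,K)$. The minimum is treated in the same way.
\end{proof}

\begin{theorem}\label{grad}
Let $u$ solve \eqref{app} with $|u_t|\le K$ and $|Du(\cdot,0)|\le K'$. Then $|Du|\le C(K,K')$ at all times, and $|Du|\le C(K)$ for $t\ge C(K,K')$.
\end{theorem}
\begin{proof}
We combine the tangential gradient with the square of the boundary operator, a classical device for oblique problems; compare \cite{LT}. Let $\varsigma$ be a smooth function on $[0,\infty)$ with $\varsigma(v)=v^{1-q}$ for $v\ge1$. Put
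\[
B=s+\phi\,\varsigma(v),\qquad G=e^{Nd}\big(A|Q\xi|^2+B^2\big),\qquad A,N\ge1.
\]
For large $v$ we have $|\phi\varsigma|\le(1-c)v$. Also $|s|\ge|\xi|-|Q\xi|$, and $\xi\cdot B_\xi=B+o(v)$ as $v\to\infty$. Hence
\begin{equation}\label{coer}
G\ge cv^2,\qquad \xi\cdot G_\xi\ge cv^2\qquad\text{for large }v.
\end{equation}

Consider points where $v$ is large, with $v^{p-1}\ge K$. There \eqref{hT} gives $h\le C(h_T+v^{p-1})$. Since $|(B^2)_{\xi\xi}|\le C$, inequality \eqref{LG} yields
\[
\cL G\le e^{Nd}v^{2-p}(Ch^2-cAh_T^2)+C_{A,N}(vh+v^p)\le-v^{2-p}h^2+C_{A,N}v^p ,
\]
once $A$ is fixed large, independently of $N$. On $\partial\Omega$ we have $B=0$, so $G_\xi$ is tangential. By \eqref{bG}, $\beta\cdot DG\ge(cN-C)v^2\ge v^2$ once $N$ is fixed large.

Fix $x_1\in\Omega$ and let
\[
R(t)=\osc_\Omega u(\cdot,t),\qquad \Psi=G+\Lambda\big(u-u(x_1,t)\big)^2 .
\]
By \eqref{Lu},
\[
\cL\Psi\le-v^{2-p}h^2+(C-c\Lambda)v^p+C\Lambda R(h+v^{p-1}),\qquad \beta\cdot D\Psi\ge v^2-C\Lambda Rv .
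\]
Fix $\Lambda$ with $C-c\Lambda\le-2$. By Young's inequality there is $\eta_0>0$, independent of $K$, such that
\begin{equation}\label{large}
\cL\Psi\le-1,\qquad\beta\cdot D\Psi>0\qquad\text{wherever }v\ge C(K)\text{ and }R\le\eta_0v .
\end{equation}

Let $V(t)=\max v(\cdot,t)$ and $\Phi(t)=\max\Psi(\cdot,t)$. If $V\ge C(\eta,K)$, then $R\le2\eta V$ by Lemma \ref{osc}. At a spatial maximum point of $\Psi$ we then have
\[
cV^2\le\Phi\le C(1+v^2+\eta^2V^2).
\]
For small $\eta$ and large $V$ this gives $v\ge c_1V$, with $c_1$ independent of $\eta$. Fix such an $\eta$ with $2\eta\le c_1\eta_0$. By \eqref{large}, the maximum point is interior and $\Psi_t\le-1$ there. Since $cV^2-C\le\Phi\le C(K)(1+V^2)$, we conclude that
\[
\Phi(t)\le\max\{C(K),\Phi(0)-t\}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(i)}]
Global existence and the bounds on $u_t$ and $Du$ follow from \eqref{ut} and Theorem \ref{grad}. Let $R=\sup_t\osc u(\cdot,t)$ and $y(t)=u(x_1,t)-u(x_1,0)$. Then $|u(\cdot,t')-u_0-y(t')|\le2R$, so by comparison
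\[
|u(\cdot,t+t')-u(\cdot,t)-y(t')|\le2R .
\]
Thus $y+2R$ is subadditive and $y-2R$ is superadditive. Hence $\lambda_\e=\lim y(t)/t$ exists and $|y(t)-\lambda_\e t|\le2R$. It follows that
\begin{equation}\label{speed}
|u(x,t+t')-u(x,t)-\lambda_\e t'|\le4R\qquad(t,t'\ge0).
\end{equation}
By comparison, $\lambda_\e$ does not depend on $u_0$.
\end{proof}

The next lemma allows us to pass to continuous initial values.

\begin{lemma}\label{dense}
For $u_0\in C(\oO)$ and $\eta>0$ there is $K$ such that every $\cD_\e(K)$, $0<\e\le1$, contains a function $g$ with $|g-u_0|\le\eta$.
\end{lemma}
\begin{proof}
We may assume that $u_0$ is smooth. For small $\tau>0$ we solve
\begin{equation}\label{res}
g-\tau\big(a^{ij}(Dg)g_{ij}+H_\e(x,Dg)\big)=u_0\quad\text{in }\Omega,\qquad \cB_\e(x,Dg)=0\quad\text{on }\partial\Omega .
\end{equation}
We first prove a priori bounds.

Subtract from $u_0$ a small function of $d$ which is steep at $d=0$, and extend the result. This gives $\psi\in C_c^\infty(\R^n)$ with $|\psi-u_0|\le\eta/4$ on $\oO$ and $\psi_\nu<-C_*(1+|QD\psi|)$ on $\partial\Omega$. Let $(x,y)$ maximize $g(x)-\psi(y)-N|x-y|^k$ on $\oO\times\R^n$. Then
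\[
Nk|x-y|^{k-2}(x-y)=D\psi(y),
\]
so $|x-y|$ is small for large $N$, independently of $g$. If $x\in\partial\Omega$, then $QDg(x)=Q(x)D\psi(y)$ and $g_\nu(x)\le\nu(x)\cdot D\psi(y)$. For large $N$ this contradicts \eqref{cone}. Fix $N$ so large that this applies and that $|\psi(x)-\psi(y)|\le\eta/4$.

Then $x\in\Omega$, $Dg(x)=D\psi(y)$ and $D^2g(x)\le CN|x-y|^{k-2}I$. As in Lemma \ref{stab}, the choice of $k$ gives $a^{ij}g_{ij}+H_\e\le C_N$ at $x$. Hence $g(x)\le u_0(x)+C_N\tau$, and by maximality $g\le u_0+3\eta/4+C_N\tau$ on $\oO$. The lower bound is symmetric. So $|g-u_0|\le\eta$ for some $\tau$ independent of $\e$, and $|a^{ij}g_{ij}+H_\e|\le\eta/\tau$.

The proof of Theorem \ref{grad} now applies to the time-independent function $g$. The only change is the additional term $-\tau^{-1}G_\xi\cdot(Dg-Du_0)$ in $\cL G$, which is negative for large $v$ by \eqref{coer}. Since $\Psi_t=0$, we obtain a bound for $Dg$ independent of $\e$.

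These bounds persist when $u_0$, $H_\e$ and $\phi$ are multiplied by a parameter in $[0,1]$. For fixed $\e$, the gradient H\"older estimate of \cite{LT} and Schauder theory give a $C^{2,\alpha}$ bound. The linearization of \eqref{res} is invertible, and $g=0$ is a solution when the parameter vanishes. The method of continuity gives a smooth solution.
\end{proof}

Applying the lemma to $u_0=0$ and using \eqref{ut}, we see that $|\lambda_\e|\le C$.

\section{The time derivative away from critical points}
In this section and the next, $u$ is a global classical solution of \eqref{app} with
\begin{equation}\label{K}
|u_t|\le K,\qquad v\le K,\qquad |u(x,t)-u(x,t')-\lambda_\e(t-t')|\le K .
\end{equation}
By Section 3, solutions as in Theorem \ref{thm3} satisfy these bounds after $K$ is enlarged. The bounds are invariant under forward shifts of time. Constants may now depend on $K$. We fix $m>0$ and suppose that
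\begin{equation}\label{m}
\oM:=\max_{\oO}u_t(\cdot,0)\ge\lambda_\e+m .
\end{equation}
Put $z=\oM-u_t$. Then $z\ge0$, $\cL z=0$, and $\beta\cdot Dz=0$ on $\partial\Omega$. Let $T_0=2K/m$.

\begin{lemma}\label{int}
For $\delta,\rho>0$ there is $\kappa>0$, independent of $\e$ and $u$, such that $z\ge\kappa$ wherever $v\ge\delta$, $d\ge\rho$ and $t\ge T_0$.
\end{lemma}
\begin{proof}
Suppose not. After shifting time and subtracting constants, we obtain solutions $u_j$ on $\oO\times[-T_0,\infty)$, with parameters $\e_j$, and points $x_j$ with $d(x_j)\ge\rho$, such that
\[
z_j=\oM_j-\partial_tu_j\ge0,\quad z_j(x_j,0)\to0,\quad v_j(x_j,0)\ge\delta,\quad u_j(x_j,0)=0 .
\]
Pass to a subsequence along which $x_j,\e_j,\oM_j,\lambda_{\e_j}$ converge to $x_0,\e_\infty,\oM,\lambda$. By Lemma \ref{holder}, we may assume that $u_j\to u$ and $Du_j\to Du$ locally uniformly in $\Omega\times[-T_0,\infty)$. Let $v=\sqrt{\e_\infty^2+|Du|^2}$, and let $O$ be the open set where $v>0$ and $t>-T_0$. It contains $(x_0,0)$.

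On compact subsets of $O$, the equations for $u_j$ are uniformly parabolic with uniformly H\"older coefficients and right-hand sides. By Schauder estimates, $z_j\to z=\oM-u_t$ locally uniformly in $O$, and the drifts in the equations $\cL z_j=0$ are locally bounded. The Krylov--Safonov Harnack inequality \cite{KS} therefore holds for $z_j$ with local constants independent of $j$. In the limit it shows the following. If $z$ vanishes at $(x,t)\in O$, then it vanishes in a cylinder $B_\sigma(x)\times(t-\sigma^2,t]$. In that cylinder $u_t=\oM$, so $Du$ does not depend on time.

Consider the set of $t_1\in(-T_0,0]$ such that $v(x_0,t)=v(x_0,0)$ and $z(x_0,t)=0$ for all $t\in[t_1,0]$. It contains $0$. It is closed, because $v$ is continuous and $z$ is continuous in $O$. By the preceding paragraph it extends to the left of each of its points. So it equals $(-T_0,0]$, and
\[
u(x_0,0)-u(x_0,-T_0)-\lambda T_0=(\oM-\lambda)T_0\ge2K .
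\]
This contradicts \eqref{K}.
\end{proof}

We carry this estimate to the boundary by a barrier that depends on $Du$. No continuity of the gradient at the boundary is needed.

\begin{proposition}\label{nondeg}
For $\delta>0$ there is $\kappa(\delta)>0$, independent of $\e$ and $u$, such that $z\ge\kappa(\delta)$ at all points of $\oO\times[T_0+1,\infty)$ where $v\ge\delta$.
\end{proposition}
\begin{proof}
Constants in this proof may depend on $\delta$. Let $B=s+\phi v^{1-q}$. Put $\beta_0=1+(q-1)s^2/v^2$ if $q>0$, and $\beta_0=1-\phi^2$ if $q=0$. Then $\beta_0\ge c$. On $\partial\Omega$, along the solution, $B=0$ and $B_\xi\cdot\nu=\beta_0$. Choose a smooth $\vartheta$ which equals $0$ on $[0,\delta/2]$ and $1$ on $[\delta,\infty)$, and define
\[
G=\vartheta(v)-\vartheta'(v)\frac{sB}{v\beta_0}+A|Q\xi|^2 .
\]
The second term is chosen so that $G_\xi\cdot\nu=0$ on $\partial\Omega$ along the solution. Moreover, $G\ge1$ where $v\ge\delta$, and $G>1/3$ implies $v\ge\delta':=\min\{\delta/2,(3A)^{-1/2}\}$.

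The first two terms of $G$ have bounded derivatives up to second order, and $h\le C(h_T+1)$ by \eqref{hT}. We can therefore fix $A$ so large that \eqref{LG} and \eqref{bG} give
\[
\cL G\le-ch^2+C,\qquad|\beta\cdot DG|\le C\qquad\text{on }\{v\ge\delta'\}.
\]

Let $A_1\ge1$ be a bound for $|G|$, and let $t_*\ge T_0+1$. On $\{d\le\rho\}\times[t_*-1,t_*]$ consider
\[
\Psi=G+Nd+\Lambda d^2-\tfrac23-A_1(t_*-t).
\]
We shall choose $N$, then $\Lambda$, and then $\rho\le d_0$ with $\Lambda\rho\le1$ and $N\rho+\Lambda\rho^2\le1/3$. Where $\Psi>0$ we have $G>1/3$, hence $v\ge\delta'$. At such points
\[
\beta\cdot D\Psi\ge cN-C>0,\qquad \cL\Psi\le-ch^2+C(N+2)(1+h)+C-c\Lambda<0,
\]
provided that first $N$ and then $\Lambda$ are large.

Let $\kappa_1$ be the constant of Lemma \ref{int} for $(\delta',\rho)$. We have $\Psi\le A_1$ everywhere and $\Psi<0$ at time $t_*-1$. Thus $\kappa_1\Psi/A_1-z\le0$ at that time and on $\{d=\rho\}$. The two strict inequalities above exclude a positive maximum of this function at any other point. At time $t_*$ we obtain $z\ge\kappa_1/(3A_1)$ where $d\le\rho$ and $v\ge\delta$. Lemma \ref{int} covers the region $d\ge\rho$.
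\end{proof}

\section{Asymptotic behavior of solutions to the approximate equation}
We keep the assumptions \eqref{K} and \eqref{m}, and now work at points where $v\le1$. The symbol $o(1)$ denotes a quantity that tends to zero as $v+z\to0$. The rate may depend on the parameters fixed so far, but not on $\e$, $u$ or the point.

By \eqref{LG}, for every fixed smooth vector field $X$,
\begin{equation}\label{lin}
|\cL(X\cdot Du)|\le C(1+h).
\end{equation}
For $3\rho\le d_0$ let $d_\rho=\rho\,\zeta(d/\rho)$. Here $\zeta\ge0$ is a fixed smooth function which equals the identity on $[0,1]$ and vanishes on $[3,\infty)$. Then $d_\rho\le C\rho$ and $|Dd_\rho|\le C$.

Since $v$ is convex in $\xi$, \eqref{LG} gives $\cL(d_\rho v)\le C(\rho+h)+o(1)$. On $\partial\Omega$ we have $\beta\cdot D(d_\rho v)\ge cv$ and $|\beta\cdot Du|\le Cv$. In view of \eqref{Lu} and \eqref{m}, for a fixed large $N_0$ the bounded function
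\[
\Psi_0=\lambda_\e t-u+u(x_1,0)+N_0d_\rho v
\]
satisfies
\begin{equation}\label{Psi0}
\cL\Psi_0\le-m+C_0h+C\rho+o(1),\qquad\beta\cdot D\Psi_0\ge v .
\end{equation}
The constants $C_0$ and $C$ do not depend on $\rho$. It remains to absorb the term $C_0h$ without losing the boundary inequality.

\subsection{A convex function adapted to the boundary condition}
Define
\[
W=\frac{v^{q+1}}{q+1}+\phi s,\quad\gamma_0=q+1\qquad\text{if }q>0 .
\]
If $q=0$, fix $\gamma_0\in(1,p)$ and define $W=(v+\phi s)^{\gamma_0}$.

\begin{lemma}\label{W}
We have
\[
\cL W\le-cv^{\gamma_0-p}h^2+C(1+h),\qquad|\beta\cdot DW|\le Cv .
\]
If $q>0$, the constant $C$ in both inequalities may be replaced by $C(|\phi|+|D\phi|)+o(1)$.
\end{lemma}
\begin{proof}
Let $q>0$. Then $W_\xi=v^{q-1}\xi+\phi\nu$ and $W_{\xi\xi}\ge\min\{1,q\}v^{q-1}I$. Furthermore,
\[
|W_x|+v|W_{x\xi}|\le C(|\phi|+|D\phi|)v,\qquad|W_{xx}|\le Cv .
\]
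On $\partial\Omega$ the vector $W_\xi=v^{q-1}QDu$ is tangential and has length at most $v^q$. Now apply \eqref{LG} and \eqref{bG}.

Let $q=0$. Then $v+\phi s$ is comparable to $v$, and $W_\xi$ is again tangential on $\partial\Omega$. With $e=\xi/v$ and a unit vector $y$,
\[
W_{\xi\xi}\,y\cdot y\ge cv^{\gamma_0-2}\Big(1-(e\cdot y)^2+\big((e+\phi\nu)\cdot y\big)^2\Big)\ge cv^{\gamma_0-2},
\]
because $\max|\phi|<1$. Also $|W_x|+|W_{xx}|+v|W_\xi|+v|W_{x\xi}|\le Cv^{\gamma_0}$. We conclude as before.
\end{proof}

\subsection{A corrector for the normal second derivative}
When $q\ge p-1$, the coefficient $v^{\gamma_0-p}$ in Lemma \ref{W} is no longer large, and another construction is needed. In the collar we write $r=\sqrt{\e^2+|Q\xi|^2}$, so that $v^2=r^2+s^2$. As a function of $r$ and $s$,
\[
a^{\nu\nu}:=a^{ij}\nu_i\nu_j=(r^2+s^2)^{(p-4)/2}\big(r^2+(\mu-1)s^2\big)
\]
satisfies
\begin{equation}\label{ann}
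r\,\partial_sa^{\nu\nu}=\ell(s/r)\,a^{\nu\nu},\qquad \ell(y)=\frac{(p-4)y}{1+y^2}+\frac{2(\mu-1)y}{1+(\mu-1)y^2}.
\end{equation}

\begin{lemma}\label{F}
There is a smooth convex function $F$ on $\R$ such that $F'$, $F-yF'$ and $\Theta:=2F'+\ell F$ are bounded, and $\Theta\ge1$.
\end{lemma}
\begin{proof}
Since $y\ell(y)\to p-2>-1$ as $|y|\to\infty$, there is $y_0\ge1$ with $y\ell(y)\ge-1$ for $|y|\ge y_0$. Take $\Lambda\ge\max\{2,2\sup|\ell|\}$ and $J(y)=\log\big(1+e^{\Lambda(y-y_0)}\big)$.

For $y\le y_0$ we have $J'\ge\Lambda J/2\ge|\ell|J$. For $y\ge y_0$, convexity gives
\[
J(y)\le J(y_0)+(y-y_0)J'(y)\le yJ'(y),
\]
so that $\ell J\ge-J'$. Thus $2J'+\ell J\ge J'>0$ on $\R$. For $F=y+AJ$ we obtain $\Theta\ge2+y\ell+AJ'$, which is at least $1$ when $A$ is large. The boundedness statements follow from the explicit formulas.
\end{proof}

\begin{lemma}\label{corrector}
Let $q>0$, $N\ge1$ and $\eta>0$. There is a smooth function $G(x,\xi)$, bounded on $\{v\le K\}$ independently of $\e$ and $u$, such that
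\begin{gather*}
\cL G\le-Nh^2+(\eta+o(1))(1+h),\qquad|\beta\cdot DG|\le(\eta+o(1))v^{1-q},\\
|G|+v|G_\xi|\le(\eta+o(1))v,\qquad|G_x|\le C_{N,\eta}v .
\end{gather*}
\end{lemma}
\begin{proof}
Let $Y=QDu$ and $r=\sqrt{\e^2+|Y|^2}\le v$ on all of $\oO$. Estimate \eqref{lin} applies to $s$ and to the components of $Y$. By \eqref{bG},
\begin{equation}\label{bY}
|\beta\cdot DY|\le Cv^{1-q}\quad\text{on }\partial\Omega .
\end{equation}

\textbf{Step 1. Tangential second derivatives.} Fix $1<\gamma<\min\{2,p\}$, and let $G_1=r^\gamma+d^2v^\gamma$. As a function of $Y$, $r^\gamma$ has gradient of length at most $Cv^{\gamma-1}$. Its Hessian is at least $cr^{\gamma-2}I\ge cv^{\gamma-2}I$. Also $|DY|^2\ge\frac12|QD^2u|^2-Cv^2$. Using \eqref{lin} for the first summand and \eqref{LG} for the second, we obtain
\begin{equation}\label{G1}
\cL G_1\le-cv^{\gamma-p}(h_T^2+d^2h^2)+o(1)(1+h),\qquad|\beta\cdot DG_1|\le o(1)v^{1-q}.
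\end{equation}

\textbf{Step 2. The normal second derivative.} Let $g(x)=\oM-H_\e(x,0)$. This function is bounded and Lipschitz, uniformly in $\e$. By \eqref{H},
\begin{equation}\label{g}
a^{ij}u_{ij}=u_t-H_\e(x,Du)=g(x)+o(1).
\end{equation}
By mollification, choose smooth functions $g_\pm\ge0$ with
\[
|g_\pm-\max\{\pm g,0\}|\le C\rho,\qquad|Dg_\pm|\le C,\qquad|D^2g_\pm|\le C/\rho .
\]
Put $\zeta^\pm=g_\pm d_\rho$, so that $\zeta^++\zeta^-\le C_1\rho$, and put $F^\pm=rF(\pm s/r)$.

The functions $F^\pm$ are convex in $(r,s)$, with bounded first derivatives, and $|F^\pm|\le Cv$. Choose $C_2$ so that $F^\pm+C_2r$ is nondecreasing in $r$. Then $F^\pm+C_2r$ and $r$ are convex functions of $(Y,s)$ with bounded gradients. By \eqref{lin},
\begin{equation}\label{cvx}
\cL(F^\pm+C_2r)\le C(1+h),\qquad\cL r\le C(1+h).
\end{equation}
Define
\[
G_2=\zeta^+F^++\zeta^-F^-+C_1C_2\rho\,r .
\]
By the product rule,
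\[
\cL G_2=\sum_\pm\zeta^\pm\cL(F^\pm+C_2r)+C_2(C_1\rho-\zeta^+-\zeta^-)\cL r+I^++I^-,
\]
where
\[
I^\pm=F^\pm\cL\zeta^\pm-2a^{ij}D_i\zeta^\pm D_jF^\pm .
\]
All coefficients in the first two terms are nonnegative. By \eqref{cvx}, these terms contribute at most $C\rho(1+h)$.

Suppose first that $d\le\rho$. Then $D\zeta^\pm=g_\pm\nu+O(\rho)$, and $D^2u$ differs from $u_{\nu\nu}\,\nu\otimes\nu$ by $O(|QD^2u|)$. It follows that
\begin{align*}
F^\pm\cL\zeta^\pm&=-g_\pm F^\pm\,\partial_sa^{\nu\nu}\,u_{\nu\nu}+O(h_T+\rho h)+o(1),\\
a^{ij}D_i\zeta^\pm D_jF^\pm&=g_\pm a^{\nu\nu}\,\partial_sF^\pm\,u_{\nu\nu}+O(h_T+\rho h)+o(1).
\end{align*}
Since $\ell$ is odd, \eqref{ann} gives
\[
F^\pm\partial_sa^{\nu\nu}+2a^{\nu\nu}\partial_sF^\pm=\pm\Theta(\pm s/r)\,a^{\nu\nu}.
\]
By \eqref{g}, $a^{\nu\nu}u_{\nu\nu}=g+O(h_T)+o(1)$. Using $1\le\Theta\le C$, we find
\begin{align*}
I^++I^-&\le-\big(g_+\Theta(s/r)-g_-\Theta(-s/r)\big)g+C(h_T+\rho h)+o(1)\\
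&\le-g^2+C\rho(1+h)+Ch_T+o(1).
\end{align*}

If $d\ge\rho$, then $|I^\pm|\le Ch+o(1)$. Also $g^2\le C|g|\le Ch+o(1)$ by \eqref{g}, and $h\le dh/\rho$. In both regions, therefore,
\begin{equation}\label{G2}
\cL G_2\le-g^2+C\rho(1+h)+C_\rho(h_T+dh)+o(1).
\end{equation}
On $\partial\Omega$ we have $\zeta^\pm=0$. So \eqref{bY} and $q>0$ give
\[
|\beta\cdot DG_2|\le Cv+C\rho v^{1-q}=(C\rho+o(1))v^{1-q}.
\]

\textbf{Step 3.} By \eqref{hT} and \eqref{g}, $h^2\le C_3(g^2+h_T^2)+o(1)$. Let $G=G_1+C_3NG_2$. Then \eqref{G1} and \eqref{G2} give
\begin{align*}
\cL G\le{}&-Nh^2+(CN\rho+o(1))(1+h)\\
&+\Big[C_3Nh_T^2+C_{N,\rho}(h_T+dh)-cv^{\gamma-p}(h_T^2+d^2h^2)\Big].
\end{align*}
Because $\gamma<p$, the bracket is bounded above by $o(1)$. Finally, $|G|+v|G_\xi|\le CN\rho v+Cv^\gamma$ and $|G_x|\le CNv$. All the assertions follow on taking $CN\rho\le\eta$.
\end{proof}

\subsection{Decay of the time derivative}
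Condition \eqref{Z} is used only in the next proposition.

\begin{proposition}\label{Lyap}
Assume \eqref{Z}. There are $\delta>0$ and $C_4$, independent of $\e$ and $u$, and a function $\Psi$ on $\oO\times(0,\infty)$ with $|\Psi|\le C_4$, such that wherever $v\le\delta$ and $z\le\delta$,
\[
\cL\Psi\le-\frac m2\quad\text{in }\Omega,\qquad\beta\cdot D\Psi>0\quad\text{on }\partial\Omega .
\]
\end{proposition}
\begin{proof}
\textbf{Case 1:} $q<p-1$. Take $\Psi=\Psi_0+\sigma W$ with $0<\sigma<1$. By \eqref{Psi0} and Lemma \ref{W}, $\beta\cdot D\Psi\ge(1-C\sigma)v$ and
\[
\cL\Psi\le-m+C(\rho+\sigma)+Ch-c\sigma v^{\gamma_0-p}h^2+o(1)\le-m+C(\rho+\sigma)+\frac C\sigma v^{p-\gamma_0}+o(1).
\]
Since $\gamma_0<p$, it suffices to choose first $\rho$ and $\sigma$, and then $\delta$, small.

\textbf{Case 2:} $q=p-1$ and $Z\ne\emptyset$. Fix $N\ge1$ such that $(C_0+1)h-Nh^2\le m/4$ for all $h\ge0$. By Lemma \ref{W} we can choose $N'=CN$ so that the leading term in the estimate for $N'\cL W$ is at most $-Nh^2$. For small $\tau$ choose a smooth cutoff $0\le\chi\le1$ with $|D\chi|\le C/\tau$, which equals $0$ where $\dist(x,Z)\le\tau$ and $1$ where $\dist(x,Z)\ge2\tau$. On the support of $1-\chi$,
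\[
|\phi|\le C\tau^2,\qquad|D\phi|\le C\tau,\qquad|W|+v|W_\xi|\le(C\tau^2+o(1))v .
\]
With $G$ from Lemma \ref{corrector}, set
\[
\Psi=\Psi_0-\sigma D\phi\cdot Du+\chi G+(1-\chi)N'W .
\]

If $P(x,\xi)$ satisfies $|P|+|P_x|=O(v)$, the product rule and \eqref{Lu} give
\begin{align*}
|\cL(\chi P)-\chi\cL P|&\le C|D\chi|\big(|P|/v+|P_\xi|\big)h+o(1),\\
|\beta\cdot D(\chi P)-\chi\,\beta\cdot DP|&\le C|D\chi||P| .
\end{align*}
We apply this to $G$ and $W$. Since $D\phi$ is tangential on $\partial\Omega$, \eqref{bG} gives
\[
\beta\cdot D(-D\phi\cdot Du)\ge v^{1-q}|D\phi|^2-Cv .
\]
Let $E=C(\rho+\sigma+N\tau+\eta/\tau)$, with $C$ large enough. Then \eqref{lin}, \eqref{Psi0} and Lemmas \ref{W} and \ref{corrector} yield
\begin{align*}
\cL\Psi&\le-m+C_0h-Nh^2+(E+o(1))(1+h),\\
\beta\cdot D\Psi&\ge(1-E-o(1))v+v^{1-q}\Big(\sigma|D\phi|^2-\chi\,(\eta+o(1))\Big).
\end{align*}
At a boundary point with $v\le\delta$ we have $|\phi|\le\delta^q$. The support of $\chi$ is compact and does not meet $Z$. Hence there is $c_\tau>0$ such that, for small $\delta$, $|D\phi|\ge c_\tau$ at all such points where $\chi>0$.

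Now choose $\rho,\sigma,\tau$, and then $\eta$, so that $E\le\min\{1/4,m/8\}$ and $\eta\le\sigma c_\tau^2/2$. Both inequalities of the proposition hold for small $\delta$.

\textbf{Case 3:} $q\ge p-1$ and $Z=\emptyset$. Repeat Case 2 with $\chi\equiv1$. The function $W$ does not appear, and $E=C(\rho+\sigma+\eta)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Suppose that \eqref{K} and \eqref{m} hold. Take $\delta$, $C_4$ and $\Psi$ from Proposition \ref{Lyap}, and $\kappa(\delta)$ from Proposition \ref{nondeg}. Put
\[
T_1=T_0+1,\qquad T_2=T_1+\frac{4(2C_4+1)}m,\qquad\eta=\frac{\min\{\kappa(\delta),\delta\}}{2C_4+1}.
\]
On $\oO\times[T_1,T_2]$ consider
\[
\tilde z=z-\eta\Big(\Psi-C_4+\frac m4(t-T_1)\Big).
\]
This function is nonnegative at $t=T_1$. Suppose that it has a negative minimum. At that point $z<\min\{\kappa(\delta),\delta\}$, so $v<\delta$ by Proposition \ref{nondeg}. Proposition \ref{Lyap} then gives $\cL\tilde z\ge\eta m/4>0$ if the point lies in $\Omega$, and $\beta\cdot D\tilde z<0$ if it lies on $\partial\Omega$. Neither is possible at a minimum. Hence $\tilde z\ge0$, which gives $z(\cdot,T_2)\ge\eta$.

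We have shown that whenever $\max u_t\ge\lambda_\e+m$, this maximum drops by at least $\eta$ within time $T_2$. Here $\eta$ and $T_2$ do not depend on $\e$. As $|u_t|\le K$, it follows that $u_t\le\lambda_\e+m$ for $t\ge(2K/\eta+1)T_2$.

The function $-u$ solves a problem of the same form, with data $-H_\e(x,-\xi)$ and $-\phi$ and with speed $-\lambda_\e$. This gives the corresponding lower bound. Since $m>0$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{fixed}
For fixed $\e$, Proposition \ref{nondeg} with $\delta=\e$ applies at every point. Hence $u_t\to\lambda_\e$ uniformly even without \eqref{Z}, at a rate that may depend on $\e$.
\end{remark}

\section{Asymptotic behavior of solutions to the equation \eqref{par}}\label{sec6}
Let $u_0\in C(\oO)$. For $i\in\mathbb N$, Lemma \ref{dense} gives a constant $K_i$ and classical solutions $u^\e_i$, with initial values in $\cD_\e(K_i)$, such that
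\begin{equation}\label{close}
|u^\e_i-u^\e|\le1/i\quad\text{in }\oO\times[0,\infty).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}(ii)}]
For each $i$ the family $\{u^\e_i\}_\e$ is equi-Lipschitz and locally bounded. By \eqref{close}, $\{u^\e\}$ is precompact for locally uniform convergence.

Let $u=\lim u^{\e_j}$ be a limit solution. It is also the limit of the classical solutions $u^{\e_j}_j$, so it is a viscosity solution by Lemma \ref{stab}. We have $|u^\e-\lambda_\e t|\le C(u_0)$. Therefore $\lambda_{\e_j}$ converges to a number $\lambda$, and $u-\lambda t$ is bounded.

By Remark \ref{fixed}, there are times $t_j$ with $|\partial_tu_1^{\e_j}-\lambda_{\e_j}|\le1/j$ for $t\ge t_j$. Along a subsequence,
\[
u_1^{\e_j}(x,t_j+t)-u_1^{\e_j}(x_1,t_j)\to w(x)+\lambda t
\]
locally uniformly, with $w$ Lipschitz. By Lemma \ref{stab}, $w$ solves \eqref{ell}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
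Passing to a subsequence, we may assume that $u_i^{\e_j}\to u_i$ locally uniformly for every $i$. Each $u_i$ is a Lipschitz viscosity solution, and $|u_i-u|\le1/i$.

Fix $i$ and put $U(t)=u_i(\cdot,t)-\lambda t$. By Theorem \ref{thm1}, the orbit $\{U(t)\}$ is precompact in $C(\oO)$. Theorem \ref{thm3} and the comparison principle for \eqref{app} give, after letting $j\to\infty$,
\begin{align}
\|U(t+\tau)-U(t)\|_\infty&\le\tau\,\omega(t),\label{slow}\\
\|U(t+\tau)-U(t'+\tau)\|_\infty&\le\|U(t)-U(t')\|_\infty\label{contr}
\end{align}
for all $t,t',\tau\ge0$. Choose $t_l\to\infty$ with $U(t_l)\to w_i$. By \eqref{slow}, $U(t_l+\tau)\to w_i$ for every fixed $\tau$. Taking $t'=t_l$ in \eqref{contr} and letting $l\to\infty$, we find
\[
\|U(t+\tau)-w_i\|_\infty\le\|U(t)-w_i\|_\infty .
\]
Thus $\|U(t)-w_i\|_\infty$ is nonincreasing. It tends to zero along $t_l$, so $U(t)\to w_i$.

Since $|u_i-u|\le1/i$, the functions $u(\cdot,t)-\lambda t$ converge uniformly to $w=\lim_iw_i$. By a diagonal choice of $j$ and of time shifts, $w+\lambda t$ is a locally uniform limit of classical solutions with $\e\to0$. So $w$ solves \eqref{ell}.

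Finally, Theorem \ref{thm3} gives $|\partial_tu_i^\e|\le|\lambda_\e|+1\le C$ after a time that depends on $i$ but not on $\e$. After a further such time, Theorem \ref{grad} and Lemma \ref{holder} bound $u_i^\e(\cdot,t)$, up to an additive constant, in $C^{0,1}(\oO)$ and in $C^{1,\alpha}_{\rm loc}(\Omega)$. These bounds are independent of $i$ and $\e$, so they pass to $w_i$ and then to $w$.
\end{proof}

\begin{remark}\label{example}
In the generality of Theorem \ref{thm2}, the profile is not unique up to constants. Let $\mu=p>2$, $q=1$ and $\phi=0$, and suppose that $\Omega$ contains a shell $\{r_1\le|x|\le r_2\}$ with $0<r_1<r_2$. Put $\varrho(y)=(y-r_1)(r_2-y)$, and let $w$ be a radial function with $w'=\varrho_+^{1/(p-2)}$. Choose $X\in C_c^\infty(\Omega;\R^n)$ which on the shell equals
\[
-\Big(\frac{p-1}{p-2}\,\varrho'(|x|)+\frac{n-1}{|x|}\,\varrho(|x|)\Big)\frac{x}{|x|}.
\]
Then $w$ and $0$ are both weak solutions of $\Delta_pw+X\cdot Dw=0$ with zero Neumann data. Their difference is not constant, although it attains its maximum on an open set. Here the boundary condition is conormal, and the $L^2$ estimate for the difference of two weak solutions shows that the limit solution starting from $w$ is $w$ itself.

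For each fixed $\e$, on the other hand, the strong maximum principle forces $u^\e$ to converge to a constant. So the limits $\e\to0$ and $t\to\infty$ do not commute, and Theorem \ref{thm2} cannot be obtained by passing to the limit in the profiles of the approximate problems.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AW} S. Altschuler and L. Wu, Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle, Calc. Var. Partial Differential Equations 2 (1994), 101--111.

\bibitem{AB} A. Attouchi and G. Barles, Global continuation beyond singularities on the boundary for a degenerate diffusive Hamilton--Jacobi equation, J. Math. Pures Appl. 104 (2015), 383--402.

\bibitem{AR} A. Attouchi and E. Ruosteenoja, Remarks on regularity for $p$-Laplacian type equations in non-divergence form, J. Differential Equations 265 (2018), 1922--1961.

\bibitem{BLS} G. Barles, Ph. Lauren\c cot and C. Stinner, Convergence to steady states for radially symmetric solutions to a quasilinear degenerate diffusive Hamilton--Jacobi equation, Asymptot. Anal. 67 (2010), 229--250.

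\bibitem{BS00} G. Barles and P. Souganidis, On the large time behavior of solutions of Hamilton--Jacobi equations, SIAM J. Math. Anal. 31 (2000), 925--939.

\bibitem{BS01} G. Barles and P. Souganidis, Space-time periodic solutions and long-time behavior of solutions to quasi-linear parabolic equations, SIAM J. Math. Anal. 32 (2001), 1311--1323.

\bibitem{CGMT} F. Cagnetti, D. Gomes, H. Mitake and H. Tran, A new method for large time behavior of degenerate viscous Hamilton--Jacobi equations with convex Hamiltonians, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 183--200.

\bibitem{DL} F. Da Lio, Large time behavior of solutions to parabolic equations with Neumann boundary conditions, J. Math. Anal. Appl. 339 (2008), 384--398.

\bibitem{FI} A. Fursikov and O. Imanuvilov, Controllability of evolution equations, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{GMWW} Z. Gao, X. Ma, P. Wang and L. Weng, Nonparametric mean curvature flow with nearly vertical contact angle condition, J. Math. Study 54 (2021), 28--55.

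\bibitem{GYZ} Z. Gao, J. Yan and Y. Zhou, On the viscosity solutions of parabolic $p$-Laplacian equations with capillary-type boundary conditions, arXiv:2604.04391 (2026).

\bibitem{J} J. Jang, Capillary-type boundary value problems of mean curvature flows with force and transport terms on a bounded domain, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 108.

\bibitem{JKMT} J. Jang, D. Kwon, H. Mitake and H. Tran, Level-set forced mean curvature flow with the Neumann boundary condition, J. Math. Pures Appl. 168 (2022), 143--167.

\bibitem{KS} N. Krylov and M. Safonov, A property of the solutions of parabolic equations with measurable coefficients, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.

\bibitem{LN} O. Ley and V. D. Nguyen, Large time behavior for some nonlinear degenerate parabolic equations, J. Math. Pures Appl. 102 (2014), 293--314.

\bibitem{L} G. Lieberman, Second order parabolic differential equations, World Scientific, 1996.

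\bibitem{LT} G. Lieberman and N. Trudinger, Nonlinear oblique boundary value problems for nonlinear elliptic equations, Trans. Amer. Math. Soc. 295 (1986), 509--546.

\bibitem{MWW} X. Ma, P. Wang and W. Wei, Constant mean curvature surfaces and mean curvature flow with non-zero Neumann boundary conditions on strictly convex domains, J. Funct. Anal. 274 (2018), 252--277.

\bibitem{OS} M. Ohnuma and K. Sato, Singular degenerate parabolic equations with applications to the $p$-Laplace diffusion equation, Comm. Partial Differential Equations 22 (1997), 381--411.

\bibitem{WWX} J. Wang, W. Wei and J. Xu, Translating solutions of non-parametric mean curvature flows with capillary-type boundary value problems, Commun. Pure Appl. Anal. 18 (2019), 3243--3265.
\end{thebibliography}
\end{document}
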